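\documentclass{amsart}
\usepackage{mathtools, amssymb, microtype, hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fC{\mathfrak{C}}
\newcommand\tC{\widetilde{C}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[Twisted forms of index $1$]{On Bresciani's theorem for twisted forms of index $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bresciani's theorem that a hyperbolic curve on which a non-cyclic $p$-group acts faithfully can be twisted into a curve of index $1$ without Galois sections. We also show that the additional hypotheses made for $p=2$ are unnecessary.
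\end{abstract}

\maketitle

By a curve we mean a smooth, projective, geometrically connected one; it is hyperbolic if its genus is at least $2$. We write $\Gamma_{F}$ for the absolute Galois group of a field $F$. Subgroups of profinite groups are closed, and homomorphisms are continuous.

Let $k$ be a finitely generated extension of $\QQ$ and $C$ a hyperbolic curve over $k$. Each rational point of $C$ splits the sequence
\[1\to\pi_{1}(C_{\bar{k}})\to\pi_{1}(C)\to\Gamma_{k}\to 1.\]
The splittings are called \emph{Galois sections}, and their $\pi_{1}(C_{\bar{k}})$-conjugacy classes form a set $\Pi_{C/k}(k)$. Grothendieck's \emph{section conjecture} \cite{gro97} predicts that $C(k)\to\Pi_{C/k}(k)$ is a bijection. In particular, it holds for every curve without Galois sections. Here are some of the known results.

\begin{itemize}
\item Curves without Galois sections were found by J. Stix \cite{sti10}, by D. Harari and T. Szamuely \cite{harari-szamuely} and by R. Hain \cite{hain}. In their examples the \emph{index}, i.e. the greatest common divisor of the degrees of the closed points, exceeds $1$.
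\item G. Bresciani \cite{bresciani} obtained examples of index $1$ by twisting curves with automorphisms.
\item Recently, M. Luo and T. Watanabe proved the conjecture for generic pointed curves of genus at least $3$ \cite{luo-watanabe}, and a proof of its $p$-adic analogue has been announced \cite{openai}.
\end{itemize}
Our proofs use none of these results.

\subsection*{Curves of index 1}

Our aim is a short proof of the following.

\begin{theorem}\label{theorem:index}
Let $k$ be finitely generated over $\QQ$, let $p$ be a prime, and let $G$ be a finite non-cyclic $p$-group acting faithfully on a hyperbolic curve $C$ over $k$. If $G$ is a dihedral $2$-group (including $(\ZZ/2)^{2}$), suppose that the action is free.

Then, for some finitely generated extension $K/k$ of transcendence degree at most $3$, the curve $C_{K}$ has a twisted form $\fC$ of index $1$ with $\Pi_{\fC/K}(K)=\emptyset$.
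\end{theorem}

This contains \cite[Theorem 1]{bresciani}. That result excludes the same dihedral actions, and in addition requires the genus to be odd whenever a $2$-group with a cyclic subgroup of index $2$ acts non-freely. Numbering and comparisons refer to the arXiv version of \cite{bresciani}.

\subsection*{Dihedral groups}

A supplementary argument, not needed for Theorem~\ref{theorem:index}, removes the remaining exception.

\begin{theorem}\label{theorem:dihedral}
The conclusion of Theorem~\ref{theorem:index} also holds for faithful, non-free actions of non-cyclic dihedral $2$-groups.
\end{theorem}

\subsection*{Relation with earlier work}

The overall plan is Bresciani's. One twists $C$ by the generic torsor of a $G$-variety with abelian geometric fundamental group. A weight argument turns a Galois section of the twist into a virtually abelian pro-$p$ subgroup of the geometric fundamental group of the orbifold $[C/G]$, and one shows that such a subgroup is pro-cyclic or $2$-adic dihedral. We make two changes.

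The main one concerns the last step, which is the bulk of the original proof \cite[\S 2]{bresciani}. There it is carried out by constructing covers of large genus and then, case by case, quotients onto orbifold groups of genus $0$. We replace all of this with one application of the transfer, as in the classical study of virtually cyclic groups. It rests on two known facts, which we prove in full.
\begin{itemize}
\item Abelian pro-$p$ subgroups of $\pi_{1}(C_{\bar k})$ are trivial or isomorphic to $\ZZ_{p}$ (Lemma~\ref{lemma:abelian}). This is a standard use of cohomological dimension. The acknowledgements of \cite{bresciani} mention an argument of this kind, prompted by a discussion with Stix, which treats curves but was not extended to orbicurves.
\item An automorphism of order $p$ of the universal cover, lifting an element of $G$, has exactly one fixed point (Lemma~\ref{lemma:fixed}). For versions of this see Mochizuki \cite[Lemma 4.1]{mochizuki} and Pál \cite{pal}, and for the finiteness of centralizers see Saïdi and Tamagawa \cite{saidi-tamagawa}. Existence is Tamagawa's compactness argument, and our way of finding a third fixed point is taken from \cite[\S 5]{pal}.
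\end{itemize}

The other change is to use a symmetric power of $C$ as the $G$-variety, in place of $\operatorname{Pic}^{1}_{C}$. The twist then visibly has index $1$, so that Lichtenbaum's period-index theorem and the condition on the genus both disappear.

\section{A necessary condition for Galois sections of twisted forms}\label{section:condition}

Let $k$ be finitely generated over $\QQ$, and let a finite group $G$ act faithfully on a hyperbolic curve $C$ over $k$. Let $\Omega$ be a maximal algebraic extension of $k(C)$ unramified over $C$, i.e. the function field of the universal pro-étale cover $\tC$ of $C_{\bar{k}}$. It is Galois over $k(C)^{G}$, and $E=\gal(\Omega/k(C)^{G})$ sits in an exact sequence
\[1\to\pi\to E\to G\times\Gamma_{k}\to 1,\qquad \pi=\pi_{1}(C_{\bar{k}}).\]
The inverse image of $\Gamma_{k}$ is $\pi_{1}(C)$. Denote by $\Delta$ the inverse image of $G$.

Let $W$ be a smooth, geometrically connected $k$-variety with a faithful action of $G$, and put
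\[L=k(W),\qquad K=L^{G},\qquad \fC=(C\times_{k}\spec L)/G,\]
where the action is diagonal. By Galois descent, $\fC$ is a curve over $K$ with $\fC_{L}\simeq C_{L}$.

\begin{proposition}\label{proposition:condition}
If $\pi_{1}(W_{\bar{k}})$ is abelian and $\fC$ has a Galois section, then there is a subgroup $M\subset\Delta$ which maps onto $G$ and such that $M\cap\pi$ is abelian.
\end{proposition}

This is the reduction of \cite[\S 3]{bresciani}, phrased with Galois groups as in Stix's variant \cite[Remark 6]{bresciani}. It depends on the usual weight argument, which we recall.

\begin{lemma}\label{lemma:weight}
Every homomorphism $\phi:\Gamma_{L}\to\pi_{1}(C)$ over $\Gamma_{k}$ factors through $\pi_{1}(W)$.
\end{lemma}

\begin{proof}
By purity \cite[X, \S 3]{sga1}, the kernel of $\Gamma_{L}\to\pi_{1}(W)$ is generated by the inertia groups at the points of codimension $1$. Let $I\simeq\hat{\ZZ}(1)$ be one of these groups and $F$ the residue field of the point. The completion of $L$ is $F((t))$, so the decomposition group is $I\rtimes\Gamma_{F}$. The restriction of $\phi$ to $\Gamma_{F}$ defines a Galois section $s$ of $C_{F}$, and $\phi:I\to\pi$ is equivariant when $\Gamma_{F}$ acts on $\pi$ through $s$.

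Let $N\subset\pi$ be an open characteristic subgroup and put $V=N\phi(I)$. Then $V s(\Gamma_{F})$ is the fundamental group of a curve over $F$, and $V^{\rm ab}$ is the product of the Tate modules $T_{\ell}$ of its Jacobian. Spread the Jacobian out over a normal, finitely generated $\ZZ[1/\ell]$-algebra with fraction field $F$. The Frobenius at a closed point with residue field $\FF_{q}$ acts on $\ZZ_{\ell}(1)$ by $q$, while by Weil's theorem its eigenvalues on $T_{\ell}$ have absolute value $\sqrt{q}$. Hence $I\to V^{\rm ab}$ is zero.

Since $I$ maps onto $V/N$, this group is abelian, and therefore trivial. Thus $\phi(I)\subset N$ for every $N$, that is, $\phi(I)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:condition}]
The function field of the universal cover of $\fC$ contains $L(C)$ and $\Omega$. An element of $\pi_{1}(\fC)$ fixes $L(C)^{G}$, so it acts on $L$ and on $k(C)$ through the same element of $G$. Composing a Galois section with the restriction to $\Omega$ thus gives a homomorphism
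\[\phi:\Gamma_{K}\to E\]
which lifts the natural surjection $\Gamma_{K}\to\gal(L\bar{k}/K)=G\times\Gamma_{k}$. The group $M=\phi(\Gamma_{K\bar{k}})$ lies in $\Delta$ and maps onto $G$. By Lemma~\ref{lemma:weight}, applied to $\phi|_{\Gamma_{L}}$, the group $M\cap\pi=\phi(\Gamma_{L\bar{k}})$ is a quotient of $\pi_{1}(W_{\bar{k}})$.
\end{proof}

\section{About the automorphisms of the universal cover}

In this section all curves and points are over $\bar{k}$. For $V\subset\pi$ open, we write $C_{V}=\tC/V$. We are going to prove the following special case of \cite[Proposition 9]{bresciani}, which is all we need.

\begin{proposition}\label{proposition:subgroup}
Let $H\subset\Delta$ be a pro-$p$ subgroup such that $H\cap\pi$ is abelian. If $H$ is not pro-cyclic, then $p=2$, $H\simeq\ZZ_{2}\rtimes\{\pm1\}$, and $G$ does not act freely on $C$.
\end{proposition}

\begin{lemma}\label{lemma:abelian}
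A non-trivial abelian pro-$p$ subgroup $A$ of the fundamental group of a hyperbolic curve over $\bar{k}$ is isomorphic to $\ZZ_{p}$. In particular, this fundamental group is torsion free.
\end{lemma}

\begin{proof}
If $A$ is not pro-cyclic, neither is the subgroup generated by two elements which are independent in $A/A^{p}$. So we may assume that $A$ is generated by two elements.

An open subgroup $V\supset A$ is the fundamental group of a hyperbolic curve, and has the same cohomology as that curve. Since $\dim\Hom(V,\FF_{p})\ge4$, there is a subgroup $V'\subset V$ of index $p$ containing $A$. The restriction $\HH^{2}(V,\FF_{p})\to\HH^{2}(V',\FF_{p})$ is zero, being the pullback on top cohomology along a cover of degree $p$. Therefore
\[\HH^{2}(A,\FF_{p})=\varinjlim_{V\supset A}\HH^{2}(V,\FF_{p})=0.\]
A pro-$p$ group with this property is free \cite[I, \S 4.2]{serre}. As $A$ is abelian, its rank is $1$.
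\end{proof}

The group $\Delta$ acts on $\tC$, and $\pi$ acts freely. Hence the stabilizer of a point of $\tC$ embeds in the stabilizer in $G$ of a point of $C$. As the characteristic is $0$, it acts faithfully on the tangent line; in particular it is finite and cyclic.

\begin{lemma}\label{lemma:fixed}
An element $\sigma\in\Delta$ of order $p$ fixes exactly one point of $\tC$. Consequently, its centralizer in $\Delta$ is finite and cyclic.
\end{lemma}

\begin{proof}
Let $V$ run over the open characteristic subgroups of $\pi$. By Lemma~\ref{lemma:abelian} we have $\sigma\notin\pi$, so $\sigma$ has finitely many fixed points on $C_{V}$. If it had none, $V\langle\sigma\rangle$ would be the fundamental group of the hyperbolic curve $C_{V}/\langle\sigma\rangle$, contradicting Lemma~\ref{lemma:abelian}. An inverse limit of non-empty finite sets is non-empty, so $\sigma$ fixes a point of $\tC$.

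Suppose that it fixes two points $\tilde{x}_{1}\neq\tilde{x}_{2}$, and choose $V$ such that their images $x_{1},x_{2}\in C_{V}$ are distinct. We may assume that $\sigma$ fixes a third point $x_{3}\in C_{V}$. Indeed, for $V'=[V,V]V^{p}$ the fiber of $C_{V'}\to C_{V}$ over $x_{1}$ has cardinality divisible by $p$ and contains a fixed point. It thus contains at least $p$ of them, and we can replace $V$ with $V'$.

Let $y_{i}$ be the image of $x_{i}$ in $Y=C_{V}/\langle\sigma\rangle$. Since $\operatorname{Pic}^{0}(Y)$ is divisible, there is a rational function $f$ on $Y$ with
\[\operatorname{div}(f)=y_{1}-y_{3}+pD\]
for some divisor $D$, which we may move in its class so that it avoids $y_{1}$ and $y_{2}$. The pullback of $y_{i}$ is $px_{i}$, so the divisor of $f$ on $C_{V}$ is divisible by $p$. Hence $f$ has a $p$-th root $u\in\Omega$, which is a uniformizer at $\tilde{x}_{1}$ and a unit at $\tilde{x}_{2}$. As $\sigma$ fixes $f$, we have $\sigma(u)=\zeta u$ for a root of unity $\zeta$. Evaluating at $\tilde{x}_{2}$ gives $\zeta=1$. But then $\sigma$ acts trivially on the tangent line at $\tilde{x}_{1}$, a contradiction.

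Finally, the centralizer of $\sigma$ is contained in the stabilizer of the unique fixed point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:subgroup}]
Put $A=H\cap\pi$, an open normal subgroup of $H$. If $A$ were trivial, $H$ would be a non-trivial finite $p$-group; it would have a central element of order $p$, and be cyclic by Lemma~\ref{lemma:fixed}. So $A\simeq\ZZ_{p}$ by Lemma~\ref{lemma:abelian}.

Let $Z$ be the centralizer of $A$ in $H$. Since $A$ is infinite, Lemma~\ref{lemma:fixed} shows that $Z$ is torsion free. The subgroup $A$ is central in $Z$, of finite index $n$, so the transfer homomorphism $Z\to A$ is $z\mapsto z^{n}$. Its kernel is trivial, hence $Z\simeq\ZZ_{p}$.

Now $H/Z$ is a non-trivial finite $p$-group which embeds in $\aut(Z)=\ZZ_{p}^{\times}$. This forces $p=2$ and $H/Z=\{\pm1\}$. If $h\in H\smallsetminus Z$, then conjugation by $h$ both fixes and inverts $h^{2}\in Z$, so $h^{2}=1$ and $H=Z\rtimes\langle h\rangle$. The image of $h$ in $G$ is non-trivial, and it fixes a point of $C$ by Lemma~\ref{lemma:fixed}.
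\end{proof}

\section{Proof of Theorem~\ref{theorem:index}}\label{section:index}

After a finite extension of $k$, we may fix a point $x_{0}\in C(k)$.

\subsection{Choice of the twist}
Put $d=2$ if $p$ is odd and $d=3$ if $p=2$. Let $W=\sym^{d}C$, the smooth variety of effective divisors of degree $d$ on $C$. The group $G$ acts faithfully on $W$, since it does so on the divisors of the form $dx$. Define $L$, $K$ and $\fC$ as in \S\ref{section:condition}. The extension $K/k$ is finitely generated, of transcendence degree $d$.

\subsection{The index}
The generic fiber of the universal divisor in $C\times W$ is a divisor of degree $d$ on $C_{L}$. It is invariant under the diagonal action of $G$, so it descends to $\fC$. On the other hand $\fC(L)=C(L)\neq\emptyset$, and $[L:K]=|G|$ is prime to $d$. Hence $\fC$ has index $1$.

\subsection{Absence of Galois sections}
It is classical that $\pi_{1}(W_{\bar{k}})$ is abelian; here is the reason. The finite map $C^{d}_{\bar{k}}\to W_{\bar{k}}$ has a single point over $dx_{0}$, so it does not factor through a connected étale cover of degree larger than $1$. Hence $\pi^{d}\to\pi_{1}(W_{\bar{k}})$ is onto. The $d\ge2$ factors commute with each other and by symmetry have the same image, so this image is abelian and is the whole group.

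Suppose that $\fC$ has a Galois section. Let $M$ be given by Proposition~\ref{proposition:condition} and let $H$ be a $p$-Sylow subgroup of $M$. Then $H\cap\pi$ is abelian, and $H$ maps onto the non-cyclic group $G$. By Proposition~\ref{proposition:subgroup}, the action is not free and $H\simeq\ZZ_{2}\rtimes\{\pm1\}$. In particular $G$ is generated by two involutions, so it is dihedral. This is the excluded case, and Theorem~\ref{theorem:index} is proved.\qed

\section{Proof of Theorem~\ref{theorem:dihedral}}

We use the same curve $\fC$, of index $1$, and suppose that it has a Galois section. By \S\ref{section:index} we have $H=\ZZ_{2}\rtimes\langle h\rangle$ for an involution $h$. With $\phi$ as in the proof of Proposition~\ref{proposition:condition}, put $B=M\cap\pi$ and $R=\phi(\Gamma_{L})\subset\pi_{1}(C)$. Then $\phi(\Gamma_{K})/B=G\times\Gamma_{k}$ and $R/B=\Gamma_{k}$, so $R$ acts by conjugation on the coset $Bh$.

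\medskip

{\bf Step 1: two Galois sections of $C$.} By Lemma~\ref{lemma:abelian}, applied to every prime, $B$ is pro-cyclic and torsion free. It contains $H\cap\pi\simeq\ZZ_{2}$, so $B/B^{2}$ has order $2$. For $b\in B$, the element $b\cdot hbh^{-1}\in B$ commutes with $h$, hence it is trivial by Lemma~\ref{lemma:fixed}. Thus $h$ inverts $B$, and $Bh$ consists of two $B$-conjugacy classes of involutions, represented by $h$ and $h'=ah$ with $a\in B\smallsetminus B^{2}$.

Replacing $k$ with an extension of degree at most $2$, and $R$ with the corresponding subgroup, we may assume that $R$ preserves both classes. Since $B$ acts simply transitively on each class, the centralizers of $h$ and $h'$ in $R$ are the images of sections $s,s':\Gamma_{k}\to R$. Write $s'(\gamma)=c(\gamma)s(\gamma)$, where $c$ is a cocycle with values in $B$. The fact that $s'(\gamma)$ commutes with $ah$ reads
\[c(\gamma)^{2}\cdot s(\gamma)as(\gamma)^{-1}=a,\]
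so $c^{2}$ is a coboundary.

\medskip

{\bf Step 2: hyperelliptic covers.} Let $\tilde{x},\tilde{x}'\in\tC$ be the fixed points of $h,h'$. By uniqueness, they are fixed by $s(\Gamma_{k})$ and $s'(\Gamma_{k})$ respectively. An open subgroup $U\subset\pi_{1}(C)$ containing $R$ defines a curve $X_{U}$ over $k$, on which the images $x,x'$ of $\tilde{x},\tilde{x}'$ are therefore rational points, with associated sections $s,s'$.

Let $J$ be the Jacobian of $X_{U}$; its Tate module is $TJ=(U\cap\pi)^{\rm ab}$. Up to sign, the Kummer map $J(k)\to\HH^{1}(k,TJ)$ sends $x'-x$ to the class of the difference cocycle $c$ \cite[Chapter 7]{sti13}. This map is injective, because $J(k)$ is finitely generated by the Mordell--Weil--Néron theorem. By Step 1, the divisors $2x$ and $2x'$ are then linearly equivalent.

We have $\tilde{x}'\notin B\tilde{x}$. Indeed, if $\tilde{x}'=b\tilde{x}$, then $h'$ and $bhb^{-1}$ would be distinct involutions in the cyclic stabilizer of $\tilde{x}'$. Since $\pi$ acts freely on $\tC$ and the groups $U\cap\pi$ intersect in $B$, it follows that $x\neq x'$ for all sufficiently small $U\supset R$. For all such $U$, the curve $X_{U}$ is hyperelliptic.

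\medskip

{\bf Step 3: the contradiction.} Fix such a $U$, and put $V=U\cap\pi$ and $V'=B[V,V]V^{3}$. Step 2, applied to $V'R\subset U$, shows that $C_{V'}$ is hyperelliptic. Since $B$ is pro-cyclic, $V/V'$ is a non-trivial $3$-group, and it acts freely on $C_{V'}$. However, an automorphism of order $3$ of a hyperelliptic curve of genus at least $2$ has a fixed point: it descends to $\PP^{1}$, so it preserves some fiber of the double cover, and a fiber has at most two points.\qed

\end{document}
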